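\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sF}{\mathscr F}
\newcommand{\sW}{\mathscr W}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\newcommand{\sO}{\mathscr O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\sma}{\wedge}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\gen}{$\mathbb F_\bullet$}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sh}{sh}
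\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[A symmetric monoidal Segal machine with values in $\Omega$-$G$-spectra]{A symmetric monoidal and equivariant Segal machine with values in $\Omega$-$G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, Guillou, May, Merling, and Osorno constructed a lax symmetric monoidal Segal machine from $\sF$-$G$-spaces to orthogonal $G$-spectra. It takes special input to positive $\Omega$-$G$-spectra. We remove the word positive. We construct a multiplicatively equivalent lax symmetric monoidal machine that takes special input to $\Omega$-$G$-spectra, with the group completion as zeroth space. For arbitrary input, it satisfies the $\Omega$-condition at every nonzero representation. In particular, group completion can be made lax symmetric monoidal on the point-set level, which seems to be new even for the trivial group. We also show that the $\Omega$-condition at zero cannot be achieved for all input, or even for all naively special input when $G\neq e$, and that no Segal machine is strong monoidal.
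\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\sF$ be the category of finite based sets. Segal's infinite loop space machine \cite{Seg} takes a special $\sF$-space $X$ to a spectrum that deloops the group completion of $X_1$. The group completion is not one of the spaces of that spectrum: the zeroth space is still equivalent to $X_1$, and the output is only a \emph{positive} $\Omega$-spectrum. For a finite group $G$, the machines of Shimakawa \cite{Shim} and of May, Merling, and Osorno \cite{MMO} behave in the same way. They give the $\Omega$-condition at the representations $V$ with $V^G\neq 0$. Additively this is harmless, since one can replace the output $E$ by $V\mapsto \Omega E(V\oplus\bR)$. Multiplicatively it is not. The product of two loops is a map out of $S^2$, and interchanging the factors reverses its orientation.

Guillou, May, Merling, and Osorno \cite{GMMO} constructed a Segal machine $\bS_G$ that is lax symmetric monoidal as a functor from $\sF$-$G$-spaces to orthogonal $G$-spectra. Ostermayr \cite{Ost} has related results for simplicial input and $G$-symmetric spectra. On special input these machines again give only positive $\Omega$-$G$-spectra, and there is a familiar reason to think that positivity is the price of symmetry. The zeroth space of a commutative orthogonal ring spectrum is a strictly commutative monoid and, as Lewis observed \cite{Lew}, $\Omega^\infty\Sigma^\infty S^0$ cannot be one. Accordingly, the lax symmetric monoidal replacement functors of Kro \cite{Kro} and, equivariantly, of Blumberg and Mandell \cite{BM} also produce only positive $\Omega$-spectra.

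The same difficulty is visible on the space level. Thomason \cite{Tho} showed that the obvious product on Quillen's model for group completion is not functorial. Multiplicative group completions are available for $E_\infty$ ring spaces \cite{May}, for rig categories \cite{BDRR}, and as a symmetric monoidal functor of $\infty$-categories \cite{GGN}. In each case the symmetry holds up to coherent homotopy or isomorphism. We know of no earlier group completion of $\sF$-spaces for which it holds on the nose.

In this paper, we show that positivity can be dropped. We construct a lax symmetric monoidal machine $\bE_G$ and a monoidal stable equivalence $\bS_G\to\bE_G$ such that the adjoint structure map
\[ \bE_GX(V)\rtarr \Omega^W\bE_GX(V\oplus W) \]
is a $G$-equivalence whenever $X$ is special \emph{or} $V\neq 0$. For special $X$, the zeroth space of $\bE_GX$ is the group completion of $X_1$. The statement for $V\neq0$ could be had from Kro's construction alone, and the new content is at $V=0$. There is no conflict with Lewis's theorem, because the unit $\sF$-$G$-space is not special.

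One would like still more, namely $\Omega$-$G$-spectra for all input, and a strong rather than a lax monoidal functor. We prove that each is impossible for every Segal machine with a lax symmetric monoidal structure. We also prove that specialness cannot be replaced by a connectivity hypothesis or, when $G\neq e$, by its naive version.

The idea of the construction is simple. A special $\sF$-$G$-space does give an $\Omega$-$G$-spectrum if the spheres on which it is evaluated are first smashed with a connected complex. One can resolve $S^0$ by the connected graphs $S^0*U$, where $U$ runs through the nonempty finite sets, as in the work of Hopkins \cite{Hop} and Goodwillie \cite{Goo}. This resolution has no product, and it cannot be replaced by one consisting of connected monoids, since a connected monoid under the smash product is contractible. Our observation is that its $n$th symmetric power is again a resolution of $S^0$ for every $n$, and that these resolutions together form a strictly commutative \emph{graded} monoid.

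The main theorems are stated in \S\ref{defs}. We study the resolutions in \S\ref{res} and construct the new machine in \S\ref{machine}. In \S\ref{apps} we derive the space level group completion and apply the machine to operad actions. The impossibility results are proven in \S\ref{limits}.

\section{Definitions, conventions, and the main theorems}\label{defs}

Throughout, $G$ is a finite group and $H$ denotes a subgroup. We fix terminology, list what we need from \cite{GMMO}, and state our results.

\subsection{$\sF$-$G$-spaces and $G$-spectra}
Spaces are compactly generated and weak Hausdorff. A \emph{$G$-equivalence} is a $G$-map that is a weak equivalence on $H$-fixed points for all $H$. We write $\Map_*(A,Y)$ for the $G$-space of all based maps, and $\sW$ for the category of finite based CW complexes, with trivial $G$-action.

The objects of $\sF$ are the sets $\mb r=\{0,1,\dots,r\}$, based at $0$. An \emph{$\sF$-$G$-space} is a based functor $X$ from $\sF$ to based $G$-spaces, with the nondegeneracy conventions on basepoints of \cite{GMMO}. We write $X_r=X(\mb r)$. A map is an \emph{\gen-level equivalence} if, for each $r$, it is a weak equivalence on the fixed points of the graph of every homomorphism $H\to\Sigma_r$. We say that $X$ is \emph{special} if the Segal maps $X_r\to X_1^r$ have this property; this is called \gen-special in \cite{GMMO}. We say that $X$ is \emph{naively special} if the Segal maps are merely $G$-equivalences. A special $X$ is \emph{grouplike} if each monoid $\pi_0(X_1^H)$ is a group.

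Day convolution gives the smash product of $\sF$-$G$-spaces. Its unit $\mb I$ is given by $\mb I(\mb r)=\mb r$. For a based $G$-space $A$, let ${}^\bullet\!A=A\sma\mb I$.

Orthogonal $G$-spectra are as in \cite{MM}. In particular, we impose no condition on their basepoints, and we do not claim that those of our new machine are nondegenerate. The letters $T,V,W$ denote finite dimensional orthogonal representations of $G$. A \emph{stable equivalence} is a map that induces isomorphisms on all $\pi_*^H$. We say that $E$ \emph{satisfies the $\Omega$-condition at $V$} if
\[ \tilde\sigma\colon E(V)\rtarr\Omega^WE(V\oplus W) \]
is a $G$-equivalence for all $W$. Then $E$ is an \emph{$\Omega$-$G$-spectrum} if this holds for all $V$, and a \emph{positive $\Omega$-$G$-spectrum} if it holds when $V^G\neq0$.

A map $Y\to Y'$ of homotopy associative and commutative Hopf $G$-spaces is a \emph{group completion} if, on each fixed point space, it induces the algebraic group completion on $\pi_0$ and the localization at $\pi_0$ on homology with field coefficients. If $E$ is an $\Omega$-$G$-spectrum, we call $Y\to E(0)$ a group completion if its composite with $E(0)\to\Omega E(\bR)$ is one.

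\begin{defn}[{\cite[Definition 1.17]{GMMO}}]
A \emph{Segal machine} is a functor $\bE$ from $\sF$-$G$-spaces to orthogonal $G$-spectra such that, for special $X$, $\bE X$ is a positive $\Omega$-$G$-spectrum and there is a natural group completion $X_1\to\Omega^V\bE X(V)$ when $V^G\neq0$.
\end{defn}

\subsection{The symmetric Segal machine}\label{recall}
For an $\sF$-$G$-space $X$ and a based $G$-CW complex $A$, let $BX(A)$ be the symmetric bar construction $(B^\Sigma X)(A)$ of \cite[\S4.1]{GMMO}. It is the realization of the simplicial $G$-space with $q$-simplices
\[ \bigvee_{n_0,\dots,n_q}A^{n_q}\sma_{\Sigma_{n_q}}\sF(\mb n_{q-1},\mb n_q)\sma_{\Sigma_{n_{q-1}}}\cdots\sma_{\Sigma_{n_1}}\sF(\mb n_0,\mb n_1)\sma_{\Sigma_{n_0}}X_{n_0}. \]
It is a based continuous $G$-functor of $A$ with respect to all based maps. It therefore preserves $G$-homotopies and has assembly maps $BX(A)\sma C\to BX(A\sma C)$. The machine of \cite{GMMO} is given by $\bS_GX(V)=BX(S^V)$. We use the following facts.

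\begin{enumerate}[(B1)]
\item There are natural maps
\[ BX(A)\sma BY(A')\rtarr B(X\sma Y)(A\sma A')\quad\text{and}\quad A\rtarr B\mb I(A) \]
that are associative, unital, and symmetric \cite[\S\S5.2, 5.3]{GMMO}. They are written there for spheres, but the formulas and their verification apply verbatim to all $A$ and $A'$.
\item The functor $\bS_G$ is a Segal machine \cite[\S4]{GMMO}. Its group completions are the composites of the maps $\tilde\sigma$ with the inclusion of $0$-simplices $\nu\colon X_1\to BX(S^0)$. The map $\nu$ is monoidal and is a $G$-homotopy equivalence.
\item The functor $BX$ is the prolongation of its restriction $X'$ to $\sF$. Composition and evaluation give a monoidal \gen-level equivalence $\varepsilon\colon X'\to X$. If $X$ is special, the Segal map $BX(\alpha)\to\Map_*(\alpha,BX(S^0))$ is a $G$-equivalence for every finite based $G$-set $\alpha$ \cite[\S3.1 and Theorem 1.16]{GMMO}.
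\item For a based simplicial $G$-set $A_\bullet$, we have $BX(|A_\bullet|)\cong|BX(A_\bullet)|$, and the degeneracies of $BX(A_\bullet)$ are $G$-cofibrations \cite[proofs of Propositions 2.10 and 4.4]{GMMO}.
\item The adjoint of $\nu$ is a monoidal natural stable equivalence $\mu\colon\Sigma^\infty_GA\to\bS_G({}^\bullet\!A)$ \cite[Theorem 6.7]{GMMO}.
\end{enumerate}

\subsection{Statement of the main theorems}

\begin{thm}\label{main}
There are a lax symmetric monoidal functor $\bE_G$ from $\sF$-$G$-spaces to orthogonal $G$-spectra and a monoidal natural transformation $\gamma\colon\bS_G\to\bE_G$ with the following properties.
\begin{enumerate}[(i)]
\item For every $X$, the map $\gamma$ is a stable equivalence and $\bE_GX$ satisfies the $\Omega$-condition at every $V\neq0$.
\item If $X$ is special, then $\bE_GX$ is an $\Omega$-$G$-spectrum, $\gamma$ is a $G$-equivalence at every $V$ with $V^G\neq0$, and the monoidal natural map
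\[ \gamma\nu\colon X_1\rtarr\bE_GX(0) \]
is a group completion.
\end{enumerate}
\end{thm}

The group completion can be carried out without leaving $\sF$-$G$-spaces.

\begin{thm}\label{completion}
There are lax symmetric monoidal endofunctors $\bC$ and $\bL$ of the category of $\sF$-$G$-spaces and monoidal natural transformations
\[ X\longleftarrow\bC X\rtarr\bL X \]
such that the left arrow is an \gen-level equivalence. If $X$ is special, then $\bL X$ is special and grouplike, and $(\bC X)_1\to(\bL X)_1$ is a group completion.
\end{thm}

Call two lax symmetric monoidal functors \emph{multiplicatively equivalent} if they are connected by a chain of monoidal natural stable equivalences.

\begin{thm}\label{sharp}
Let $\bE$ be any lax symmetric monoidal Segal machine.
\begin{enumerate}[(i)]
\item $\bE\mb I$ is not an $\Omega$-$G$-spectrum.
\item $\bE$ is not strong monoidal.
\end{enumerate}
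Suppose further that $\bE$ is multiplicatively equivalent to $\bS_G$.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item There is no $k\geq0$ for which $\bE({}^\bullet(S^k\vee S^k))$ is an $\Omega$-$G$-spectrum.
\item If $G\neq e$, there is a naively special $X$ for which $\bE X$ is not an $\Omega$-$G$-spectrum.
\end{enumerate}
\end{thm}

\section{The resolution theorem}\label{res}

To a functor $F$ on $\sW$ we associate an object $F^\sharp$ that is built multiplicatively from the values of $F$. Up to equivalence, it depends only on the values on connected complexes. We show that it recovers $F(S^0)$ when $F$ is linear.

\subsection{Symmetric powers of graphs}
For a finite set $U$, let $SU=S^0*U$ be the graph with vertices $0$ and $1$ and with one edge joining them for each element of $U$. Its basepoint is $0$. Write $\Sym^nA=A^{\sma n}/\Sigma_n$, with $\Sym^0A=S^0$.

\begin{defn}
Let $K_n(U)=\Sym^n(SU)$. Its points other than the basepoint are the unordered $n$-tuples of points of $SU\setminus\{0\}$. Concatenation of tuples gives products
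\[ K_m(U)\sma K_n(U)\rtarr K_{m+n}(U), \]
and multiplication by the vertex $1\in K_1(U)$ gives maps $K_n(U)\to K_{n+1}(U)$.
\end{defn}

The products are strictly associative, commutative, and unital. Consequently they are compatible in both variables with the maps $K_n\to K_{n+1}$. All of these maps are natural in $U$, and $K_n(\emptyset)=S^0$ for every $n$. Each $K_n(U)$ is the realization of a finite simplicial set, and inclusions of sets $U$ induce inclusions of subcomplexes.

\begin{lem}\label{spheres}
If $U\neq\emptyset$ and $n\geq1$, then $K_n(U)$ is homotopy equivalent to a finite, possibly empty, wedge of $n$-spheres.
\end{lem}
\begin{proof}
Collapsing one edge shows that $SU$ is equivalent to a wedge of $p=|U|-1$ circles. Since $\Sym^n$ preserves based homotopies,
\[ K_n(U)\simeq\bigvee_{n_1+\cdots+n_p=n}\Sym^{n_1}S^1\sma\cdots\sma\Sym^{n_p}S^1. \]
The space $\Sym^mS^1$ is the quotient of the simplex $0\leq t_1\leq\cdots\leq t_m\leq1$ by the union of the facets $t_1=0$ and $t_m=1$. If $m\geq2$, this union is contractible, and hence so is the quotient. The remaining summands have all $n_i\leq1$ and are $n$-spheres.
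\end{proof}

\begin{lem}\label{cube}
If $N>n$, the cube $U\mapsto K_n(U)$, indexed on the subsets of $\underline N=\{1,\dots,N\}$, has contractible total homotopy cofiber.
\end{lem}
\begin{proof}
This is a cube of subcomplexes of $K_n(\underline N)$ satisfying $K_n(U)\cap K_n(U')=K_n(U\cap U')$. Its total homotopy cofiber is therefore equivalent to the quotient of $K_n(\underline N)$ by the union of the $K_n(\underline N\setminus\{i\})$. An $n$-tuple of points meets at most $n$ of the $N$ open edges, so that union is all of $K_n(\underline N)$.
\end{proof}

\subsection{The construction $F^\sharp$}\label{sharpcon}
We need specific models for two standard constructions \cite{BK}. Both apply levelwise to orthogonal $G$-spectra.

Let $\sP$ be the poset of nonempty finite sets of positive integers, and let $\Delta^U$ be the simplex with vertex set $U$. For a $\sP$-diagram $D$ of based $G$-spaces, $\holim D$ is the space of families of maps $f_U\colon\Delta^U\to D(U)$ that are compatible with inclusions. It commutes with fixed points and with $\Map_*(C,-)$, and it preserves objectwise $G$-equivalences. It is the limit of the tower of homotopy limits over the posets $\sP_N$ of nonempty subsets of $\underline N$. The maps of this tower are Serre fibrations, since they are composites of pullbacks of the restrictions $\Map(\Delta^U,D(U))\to\Map(\partial\Delta^U,D(U))$.

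For a sequence $D_0\to D_1\to\cdots$ of based $G$-spaces, $\hocolim D$ is the realization of the simplicial $G$-space with $q$-simplices $\bigvee_{n_0\leq\cdots\leq n_q}D_{n_0}$. It is filtered by the closed subspaces given by $n_q\leq n$. The $n$th of these has $D_n$ as a $G$-deformation retract, and every compact subset lies in one of them. Hence the homotopy groups of its fixed point spaces are the colimits of those of the $D_n$. Moreover, $\hocolim$ commutes up to $G$-equivalence with $\Map_*(C,-)$ for any finite based $G$-CW complex $C$. No hypothesis on basepoints is needed for this.

\begin{defn}
For a functor $F$ from $\sW$ to based $G$-spaces or to orthogonal $G$-spectra, define
\[ F^\sharp=\hocolim_{n\geq0}\ \holim_{U\in\sP}\ F(K_n(U)). \]
Let $\iota\colon F(S^0)\to F^\sharp$ be the inclusion of the constant families in the term $n=0$.
\end{defn}

The properties just listed give the following result.

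\begin{lem}\label{formal}
Let $F$ and $F'$ take values in based $G$-spaces.
\begin{enumerate}[(i)]
\item If $F\to F'$ is a $G$-equivalence at $K_n(U)$ for all $n\geq1$ and $U\in\sP$, then $F^\sharp\to(F')^\sharp$ is a $G$-equivalence.
\item For a finite based $G$-CW complex $C$, the map $\Map_*(C,F)^\sharp\to\Map_*(C,F^\sharp)$ is a $G$-equivalence.
\end{enumerate}
\end{lem}

\begin{prop}\label{monoidal}
Let $\sC$ be a symmetric monoidal category and let $\Phi$ be a lax symmetric monoidal functor from $\sC\times\sW$ to based $G$-spaces or to orthogonal $G$-spectra. Then $X\mapsto\Phi(X;-)^\sharp$ is lax symmetric monoidal and $\iota$ is monoidal.
\end{prop}
\begin{proof}
Write $\Phi_nX=\holim_U\Phi(X;K_n(U))$. We have pairings
\[ \Phi(X;K_m(U))\sma\Phi(Y;K_n(U))\rtarr\Phi(X\otimes Y;K_{m+n}(U)), \]
natural in $U$. Applying them pointwise, by the formula $(fg)_U(t)=f_U(t)g_U(t)$, gives pairings $\Phi_mX\sma\Phi_nY\to\Phi_{m+n}(X\otimes Y)$ that are natural in $m$ and $n$. They are associative, unital, and symmetric because the pairings of $\Phi$ and the products of the $K_n(U)$ are so.

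On $q$-simplices of the homotopy colimits, use these pairings to map the smash product of the summands indexed by $(m_0,\dots,m_q)$ and $(n_0,\dots,n_q)$ to the summand indexed by $(m_0+n_0,\dots,m_q+n_q)$. This is a simplicial map. It is associative, unital, and symmetric because addition of natural numbers is so. Realization is strong symmetric monoidal, so we obtain the required structure. Its restriction to the constant families in the term $n=0$ is the structure of $\Phi(-;S^0)$.
\end{proof}

\subsection{Statement and proof of the resolution theorem}
Call a based continuous functor $F$ from $\sW$ to based $G$-spaces \emph{linear} if the adjoint assembly map $F(K)\to\Omega F(K\sma S^1)$ is a $G$-equivalence for every $K$.

\begin{thm}[Resolution theorem]\label{resolution}
If $F$ is linear, then $\iota\colon F(S^0)\to F^\sharp$ is a $G$-equivalence.
\end{thm}
\begin{proof}
Passing to fixed points, we may assume that $G=e$. A linear functor takes homotopy pushout squares to homotopy pullback squares; see \cite[\S17]{MMSS} or \cite[Proposition 1.4.2.13]{Lur}. The spaces $F(K\sma S^j)$ form an $\Omega$-spectrum $\mb F(K)$, and it follows that $\mb F$ takes cofiber sequences to cofiber sequences of spectra.

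Fix $n$ and let $N>n$. The total cofiber of a cube is an iterated cofiber, so Lemma \ref{cube} implies that the $N$-cube $U\mapsto\mb F(K_n(U))$ has trivial total cofiber. A cube of spectra with trivial total cofiber is homotopy cartesian. Taking zeroth spaces and using $K_n(\emptyset)=S^0$, we find that
\[ F(S^0)\rtarr\holim_{U\in\sP_N}F(K_n(U)) \]
is a weak equivalence. Thus the tower of these homotopy limits consists of acyclic Serre fibrations for $N>n$, and the map from $F(S^0)$ to its limit $\holim_{\sP}F(K_n(U))$ is a weak equivalence. These maps are compatible as $n$ varies, and the conclusion follows.
\end{proof}

\begin{rem}
For $n=1$ and $N=2$, the homotopy limit in this proof is equivalent to $\Omega F(S^1)$, which is the usual formula for a group completion. The larger values of $n$ are there to receive products.
\end{rem}

\section{The new Segal machine}\label{machine}

We apply the construction $F^\sharp$ to the machine $\bS_G$ with a complex $K$ inserted as a parameter. To make the dependence on $K$ linear at nonzero levels for all input, we first apply a replacement functor.

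\subsection{Recollections about Kro's functor}
The following construction is due to Kro \cite[Theorem 3.3]{Kro} when $G=e$. An equivariant form is in \cite[\S19]{BM}. We include the proofs of the exact statements that we need.

\begin{con}
Write $V[k]=V\otimes\bR[G]^k$. For an orthogonal $G$-spectrum $E$, let
\[ \bT_kE(V)=\Omega^{V[k]}E(V\oplus V[k]). \]
Isometries act by conjugation. Using $(V\oplus W)[k]=V[k]\oplus W[k]$, the smash product of maps gives associative and symmetric pairings
\[ \bT_kE(V)\sma\bT_kE'(W)\rtarr\bT_k(E\sma E')(V\oplus W). \]
Together with the evident maps $S^W\to\bT_kS_G(W)$, where $S_G$ is the sphere spectrum, they make $\bT_kE$ an orthogonal $G$-spectrum and $\bT_k$ a lax symmetric monoidal functor. The structure maps of $E$ give monoidal transformations $\mathrm{Id}=\bT_0\to\bT_1\to\cdots$. Define $\bT=\hocolim_k\bT_k$. The pairings
\[ \bT_kE\sma\bT_lE'\rtarr\bT_{k+l}E\sma\bT_{k+l}E'\rtarr\bT_{k+l}(E\sma E') \]
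make $\bT$ lax symmetric monoidal and $\mathrm{Id}\to\bT$ monoidal, exactly as in the second paragraph of the proof of Proposition \ref{monoidal}.
\end{con}

Let $\sh E$ be the shift of $E$, so that $(\sh E)(V)=E(V\oplus\bR)$.

\begin{lem}\label{kro}
Let $E$ be an orthogonal $G$-spectrum.
\begin{enumerate}[(i)]
\item If $E$ satisfies the $\Omega$-condition at $V$, then $E(V)\to\bT E(V)$ is a $G$-equivalence.
\item If $V\neq0$, then $\bT E$ satisfies the $\Omega$-condition at $V$, and the map $\bT E(V)\to\Omega(\bT\sh E)(V)$ induced by the structure maps is a $G$-equivalence.
\item The map $E\to\bT E$ is a stable equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $E(V)\to\bT_kE(V)$ is an instance of $\tilde\sigma$. For the rest, let $j\geq0$, let $\cU$ be a $G$-universe, and put
\[ \Pi_j^H(E,V;\cU)=\colim_{T\subset\cU}\pi_j^H\Omega^TE(V\oplus T). \]
An inclusion of complete universes induces a bijection on these colimits. Indeed, the terms are functorial with respect to homotopy classes of equivariant isometric embeddings, every $T$ embeds in every complete universe, and any two such embeddings are homotopic.

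If $V\neq0$, then $V[\infty]=\bigcup_kV[k]$ is a complete universe, since $V\otimes\bR[G]\cong\bR[G]^{\dim V}$. We have $\pi_j^H\bT E(V)=\Pi_j^H(E,V;V[\infty])$. On homotopy groups, the two maps in (ii) are induced by the inclusions of $V[\infty]$ in $V[\infty]\oplus W\oplus W[\infty]$ and in $V[\infty]\oplus\bR$, so they are bijections. Fix a trivial line in $V[1]$. With respect to it, all terms with $k\geq1$ are loop spaces and all maps between them are loop maps. Therefore bijectivity at the basepoint suffices to prove (ii).

For a complete universe $\cU$, we have $\pi_{j-m}^HE=\Pi_j^H(E,\bR^m;\cU)$. Combining the two colimits gives
\[ \Pi_j^H(\bT E,\bR^m;\cU)=\Pi_j^H\big(E,\bR^m;\cU\oplus(\bR^m\oplus\cU)[\infty]\big). \]
The map in (iii) is induced by the inclusion of $\cU$, and this proves (iii).
\end{proof}

\subsection{The definition of $\bE_G$}
For an $\sF$-$G$-space $X$ and $K\in\sW$, define an orthogonal $G$-spectrum by
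\[ \bS(X;K)(V)=BX(S^V\sma K). \]
Its structure maps are assembly maps, and $\bS(X;S^0)=\bS_GX$. By (B1), $\bS(-;-)$ is a lax symmetric monoidal functor of the pair $(X,K)$. Hence so is its composite with $\bT$.

\begin{defn}\label{newmachine}
Define
\[ \bE_GX=(\bT\bS(X;-))^\sharp=\hocolim_{n\geq0}\ \holim_{U\in\sP}\ \bT\bS(X;K_n(U)), \]
and let $\gamma$ be the composite $\bS_GX\rtarr\bT\bS_GX\xrightarrow{\ \iota\ }\bE_GX$.
\end{defn}

By Proposition \ref{monoidal}, $\bE_G$ is lax symmetric monoidal and $\gamma$ is monoidal. Evaluation at level $0$ is strong symmetric monoidal, so $\gamma\nu$ is also monoidal.

\subsection{The proof that $\gamma$ is a stable equivalence}

\begin{prop}\label{nonzero}
For every $X$ and every $V\neq0$, the map $\iota\colon\bT\bS_GX(V)\to\bE_GX(V)$ is a $G$-equivalence.
\end{prop}
\begin{proof}
The functor $K\mapsto\bT\bS(X;K)(V)$ is based and continuous. Under the identification $\bS(X;K\sma S^1)\cong\sh\bS(X;K)$, its adjoint assembly map is the second map of Lemma \ref{kro}(ii). The functor is therefore linear, and Theorem \ref{resolution} applies.
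\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
A map that is a $G$-equivalence at all nonzero levels is a stable equivalence. Thus $\gamma$ is a stable equivalence by Proposition \ref{nonzero} and Lemma \ref{kro}(iii). By the same proposition, the $\Omega$-condition at $V\neq0$ passes from $\bT\bS_GX$ to $\bE_GX$.
\end{proof}

\subsection{The proof that special input gives $\Omega$-$G$-spectra}
The following lemma is the usual wedge property of a prolonged special $\sF$-$G$-space; compare \cite{Shim,MMO}.

\begin{lem}\label{wedge}
Let $X$ be special, let $\alpha$ be a finite based $G$-set, and let $A$ be a representation sphere or an object of $\sW$. Then the map
\[ BX(\alpha\sma A)\rtarr\Map_*(\alpha,BX(A)) \]
whose coordinates are induced by the projections $\alpha\to S^0$ is a $G$-equivalence.
\end{lem}
\begin{proof}
Up to based $G$-homotopy equivalence, $A=|A_\bullet|$ for a based simplicial $G$-set that is finite in each degree; for spheres, use an equivariant triangulation \cite{Ill}. In degree $q$, the map $BX(\alpha\sma A_q)\to\Map_*(\alpha,BX(A_q))$ is a $G$-equivalence, since (B3) identifies both sides compatibly with $\Map_*(\alpha\sma A_q,BX(S^0))$.

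On $H$-fixed points, the target is a finite product of simplicial spaces of the form $BX(A_\bullet)^{H'}$. By (B4), the degeneracies of both source and target are therefore cofibrations on $H$-fixed points. Realization preserves levelwise weak equivalences between such simplicial spaces, and it commutes with fixed points and finite products. The conclusion follows from (B4).
\end{proof}

\begin{prop}\label{connected}
If $X$ is special and $K$ is homotopy equivalent to a finite wedge of $n$-spheres with $n\geq1$, then $\bS(X;K)$ is an $\Omega$-$G$-spectrum.
\end{prop}
\begin{proof}
We may take $K=\mb r\sma S^n$. By Lemma \ref{wedge}, the map $\bS(X;K)\to\bS(X;S^n)^r$ is a level $G$-equivalence. We have $\bS(X;S^n)(V)=\bS_GX(V\oplus\bR^n)$, and $(V\oplus\bR^n)^G\neq0$ for every $V$. Thus $\bS(X;S^n)$ is an $\Omega$-$G$-spectrum by (B2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
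Let $X$ be special. By Lemma \ref{spheres} and Proposition \ref{connected}, $\bS(X;K_n(U))$ is an $\Omega$-$G$-spectrum for all $n\geq1$ and $U\in\sP$. Lemma \ref{formal}, with $C=S^W$, implies that $\bS(X;-)^\sharp$ is an $\Omega$-$G$-spectrum. Lemmas \ref{kro}(i) and \ref{formal}(i) imply that
\[ \bS(X;-)^\sharp\rtarr\bE_GX \]
is a level $G$-equivalence. Therefore $\bE_GX$ is an $\Omega$-$G$-spectrum.

If $V^G\neq0$, then $\gamma$ is a $G$-equivalence at $V$ by (B2), Lemma \ref{kro}(i), and Proposition \ref{nonzero}. Finally, the composite of $\gamma\nu$ with $\tilde\sigma\colon\bE_GX(0)\to\Omega\bE_GX(\bR)$ is equal to
\[ X_1\xrightarrow{\ \tilde\sigma\nu\ }\Omega\bS_GX(\bR)\xrightarrow{\ \Omega\gamma\ }\Omega\bE_GX(\bR). \]
The first map is a group completion and the second is a $G$-equivalence of loop spaces.
\end{proof}

\begin{rem}\label{noKro}
The proof shows that $X\mapsto\bS(X;-)^\sharp$ already has all of the properties in Theorem \ref{main}(ii). Its definition makes no reference to $G$. Kro's functor is needed only to control input that is not special.
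\end{rem}

\section{Multiplicative group completion}\label{apps}

We prove the space level form of the main theorem and then record what the machine does to operad actions.

\subsection{The group completion of $\sF$-$G$-spaces}

\begin{proof}[Proof of Theorem \ref{completion}]
Define $\Lambda X(\mb r)=BX(\mb r\sma-)^\sharp$. By (B1) and Proposition \ref{monoidal}, this is a lax symmetric monoidal functor of the pair $(X,\mb r)$, and it is based in $\mb r$. By the universal property of Day convolution, $\Lambda$ is lax symmetric monoidal and
\[ X\xleftarrow{\ \varepsilon\ }X'\xrightarrow{\ \iota\ }\Lambda X \]
are monoidal. To make basepoints nondegenerate, let $\bC X$ and $\bL X$ be the realizations of the singular complexes of $X'$ and $\Lambda X$. This operation is lax symmetric monoidal, and its counit is a monoidal \gen-level equivalence. It therefore suffices to prove the remaining assertions for $\iota$.

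Let $X$ be special. By Lemmas \ref{wedge} and \ref{formal}, the map
\[ BX(\alpha\sma-)^\sharp\rtarr\Map_*(\alpha,\Lambda X(\mb 1)) \]
is a $G$-equivalence for every finite based $G$-set $\alpha$. The same holds with $G$ replaced by any subgroup $H$. These maps are the Segal maps of $\Lambda X$ with the actions twisted by homomorphisms $H\to\Sigma_r$, so $\Lambda X$ is special. The same argument shows that $Y(\mb r)=BX(S^1\sma\mb r\sma-)^\sharp$ is special.

By Proposition \ref{connected} and Lemma \ref{formal}, the natural map $\Lambda X\to\Omega Y$ is a $G$-equivalence at each $\mb r$. By the Eckmann--Hilton argument, the sum on $\Omega Y_1$ given by the $\sF$-structure is homotopic to the loop sum. Hence $\Lambda X$ is grouplike and $\Lambda X(\mb 1)\to\Omega Y_1$ is an equivalence of Hopf $G$-spaces. Now $Y_1=\bS(X;-)^\sharp(\bR)$, and the composite $X_1\to X_1'\to\Lambda X(\mb 1)\to\Omega Y_1$ is a group completion by Remark \ref{noKro}. Since $\nu\colon X_1\to X_1'$ is inverse to $\varepsilon$ up to homotopy, the proof is complete.
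\end{proof}

\subsection{Operad actions}
The following result requires no freeness of the symmetric group actions. It therefore covers strictly commutative products as well as $E_\infty$ products.

\begin{cor}
Let $\sO$ be any operad of $G$-spaces, and let $X$ be a special $\sF$-$G$-space that is an $\sO$-algebra under the smash product. Then the $\Omega$-$G$-spectrum $\bE_GX$ is an $\sO$-algebra and $\gamma$ is a stable equivalence of $\sO$-algebras. The group completion $X_1\to\bE_GX(0)$ is a map of $\sO$-algebras in based $G$-spaces.
\end{cor}
\begin{proof}
The action on $X$ is an action of the operad ${}^\bullet(\sO_+)$ in $\sF$-$G$-spaces. A lax symmetric monoidal functor takes operads to operads and algebras to algebras, so $\bE_GX$ is an algebra over $\bE_G({}^\bullet(\sO_+))$. Pull this action back along the map of operads $\gamma\mu\colon\Sigma^\infty_G\sO_+\to\bE_G({}^\bullet(\sO_+))$ given by (B5). The remaining assertions hold because $\gamma$ and $\nu$ are monoidal and $\mu$ is adjoint to $\nu$.
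\end{proof}

\section{The limits of symmetric monoidal Segal machines}\label{limits}

We prove Theorem \ref{sharp}. Part (i) is a form of Lewis's theorem \cite{Lew} adapted to Segal machines. We derive it, together with (iii) and (iv), from a single obstruction. The use of power operations to detect strict commutativity follows Lawson \cite{Law}.

\subsection{An obstruction to the $\Omega$-condition at zero}
Let $\eta\in\pi_1^s$ be the Hopf class.

\begin{lem}\label{obstruction}
Let $\phi\colon E\sma E\to E'$ be a map of orthogonal $G$-spectra that is invariant under the interchange of factors. If $E$ is an $\Omega$-$G$-spectrum, then $\eta\cdot\phi(x,y)=0$ for all $x\in\pi_i^HE$ and $y\in\pi_j^HE$ with $i,j\geq0$.
\end{lem}
\begin{proof}
The spaces $E(\bR^n)^H$ form an $\Omega$-spectrum with homotopy groups $\pi_*^HE$, and $\phi$ restricts to an invariant pairing on it. We may therefore assume that $G=e$.

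Since $\phi$ is invariant, it induces a map $D_2E\to E'$ out of the extended square. For a finite complex $C$ and $z\in E^0(C)$, define $P(z)\in(E')^0(B\Sigma_2\times C)$ to be the composite
\[ \Sigma^\infty(B\Sigma_2\times C)_+\rtarr D_2\Sigma^\infty C_+\xrightarrow{\ D_2z\ }D_2E\rtarr E', \]
where the first map is induced by the diagonal. The formula for the extended square of a sum \cite[II.1 and VIII.1]{BMMS} gives
\[ P(z+w)=P(z)+P(w)+t\times\phi(z,w). \]
Here $t\in\pi^0_s(B\Sigma_2)$ is the transfer of $1$ along the universal double cover. Its restriction to $S^1\subset B\Sigma_2$ is $2+\eta$.

Since $E$ is an $\Omega$-spectrum, every $z$ is represented by a map $f\colon C\to E(0)$. Then $P(z)$ is represented by $(b,c)\mapsto\phi(f(c),f(c))$, so it is pulled back from $C$. This applies to $z$, $w$, and $z+w$. Restrict the displayed formula to $S^1\times C$ and take components in the second summand of
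\[ (E')^0(S^1\times C)=(E')^0(C)\oplus(E')^{-1}(C). \]
We obtain $\eta\cdot\phi(z,w)=0$. Now take $C=S^i\times S^j$, with $z$ and $w$ pulled back from $x$ and $y$. The top cell of $C$ splits off stably, and the conclusion follows.
\end{proof}

\subsection{The proof that specialness is needed}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
The spectrum $R=\bE\mb I$ is a commutative ring spectrum and every $\bE X$ is an $R$-module. If $R$ were an $\Omega$-$G$-spectrum, Lemma \ref{obstruction} with $x=y=1$ would give $\eta=0$ in $\pi_1^eR$. Then $\eta$ would act as zero on $\pi_*^e\bE X$ for every $X$.

Let $X(\mb r)$ be the realization of the singular complex of
\[ \Map(EG,\Omega^\infty\Sigma^\infty(\mb r\sma S^2)). \]
The functor $\Map(EG,-)$ takes $(G\times\Sigma_r)$-maps that are underlying weak equivalences to weak equivalences on the fixed points of graph subgroups, so $X$ is special. The underlying space of $X_1$ is equivalent to $\Omega^\infty\Sigma^\infty S^2$. It is connected, so the group completion $X_1\to\Omega\bE X(\bR)$ is an underlying weak equivalence. Multiplication by $\eta$ from $\pi_2^e\bE X$ to $\pi_3^e\bE X$ is composition with the Hopf map in this space. It is therefore nonzero, which is a contradiction.
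\end{proof}

\begin{lem}\label{test}
Let $\bE$ be multiplicatively equivalent to $\bS_G$, and let $A$ be a based $G$-CW complex with $A^G=S^k$. If there is a map $f\colon X\to{}^\bullet(A\vee A)$ such that $\bS_Gf$ is a stable equivalence, then $\bE X$ is not an $\Omega$-$G$-spectrum.
\end{lem}
\begin{proof}
Let $A_1$ and $A_2$ be the two copies of $A$. Define an invariant map
\[ (A_1\vee A_2)\sma(A_1\vee A_2)\rtarr A_1\sma A_2 \]
to be the identity on $A_1\sma A_2$, the interchange on $A_2\sma A_1$, and trivial on the other two summands. Together with $f\sma f$, it induces an invariant pairing
\[ \phi\colon\bE X\sma\bE X\rtarr\bE({}^\bullet(A\sma A)). \]
By the hypotheses and (B5), its effect on homotopy groups can be computed in suspension spectra. Let $x,y\in\pi_k^G\bE X$ correspond to the inclusions of $S^k$ in $A_1$ and $A_2$. Then $\phi(x,y)$ corresponds to the inclusion $S^{2k}=(A\sma A)^G\to A\sma A$. Passage to geometric fixed points takes $\eta\cdot\phi(x,y)$ to $\eta\neq0$ in $\pi^s_{2k+1}(S^{2k})$. Lemma \ref{obstruction} gives the conclusion.
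\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii) and (iv)]
For (iii), apply Lemma \ref{test} with $A=S^k$ and with $f$ the identity.

For (iv), let $\widetilde E$ be a based $G$-CW complex such that $\widetilde E^G=S^0$ and $\widetilde E^H$ is contractible for $H\neq G$. Put $D=\widetilde E\vee\widetilde E$. Let $Y(\mb r)=\Map_*(G_+,\mb r)$, let $C$ be the mapping cone of the diagonal $\mb I\to Y$, and let $X=D\sma C$. The diagonal is a bijection on $G$-fixed points, so $C_r^G$ is contractible. It follows that $X_r^H$ is contractible for all $r$ and $H$. In particular, $X$ is naively special.

Collapsing $Y$ gives $f\colon X\to{}^\bullet(A\vee A)$, where $A=\widetilde E\sma S^1$. The formula for $BX$ shows that $\bS_G$ commutes with mapping cones and with smash products with $G$-spaces. Thus $\bS_Gf$ is a stable equivalence provided that $D\sma\bS_GY$ is stably trivial.

The prolongation of $Y$ is $\Map_*(G_+,-)$. It takes simplicial $G$-sets to simplicial $G$-sets, so $Y$ is proper in the sense of \cite[Definition 2.3]{GMMO}. The invariance theorem \cite[Theorem 2.5]{GMMO} says that an \gen-level equivalence of proper $\sF$-$G$-spaces prolongs to a $G$-equivalence at every based $G$-CW complex. By (B3) and (B4) it applies to $Y'\to Y$, and it shows that $\bS_GY$ is level equivalent to $\Map_*(G_+,S_G)$. By the Wirthm\"uller isomorphism, this is stably equivalent to $\Sigma^\infty_GG_+$. Since $G\neq e$, the space $D\sma G_+$ is $G$-contractible. Lemma \ref{test} therefore applies.
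\end{proof}

\subsection{The proof that no Segal machine is strong monoidal}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Suppose that $\bE$ is strong monoidal. Then $\bE\mb I\cong S_G$, and $ZX=\bE X(0)$ is a strong monoidal functor to based $G$-spaces with $Z\mb I=S^0=\{0,1\}$.

The trivial endomorphism of $\mb I$ factors through the special $\sF$-$G$-space $*$, and $\pi_0^e\bE(*)=0$ by the group completion property. The induced endomorphism of $S_G$ is therefore not the identity. An endomorphism of $S_G$ is determined at level $0$, so $Z$ takes the trivial endomorphism of $\mb I$ to the trivial endomorphism of $S^0$.

Let $Y=\sF(\mb 2,-)$, and let $p_1,p_2\colon Y\to\mb I$ be evaluation at $1$ and $2$. We have $Y\sma Y\cong\sF(\mb 2\sma\mb 2,-)$. The based function $\mb 2\sma\mb 2\to\mb 1$ that sends $(2,2)$ to $0$ and the other three non-basepoint elements to $1$ determines a map $u\colon\mb I\to Y\sma Y$. The composite $(p_i\sma p_j)u$ is trivial for $(i,j)=(2,2)$ and is the identity otherwise.

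Write $(Zu)(1)=a\sma b\in ZY\sma ZY$, and put $a_i=(Zp_i)(a)$ and $b_j=(Zp_j)(b)$. These elements of $\{0,1\}$ satisfy $a_2b_1=1$, $a_1b_2=1$, and $a_2b_2=0$, which is impossible.
\end{proof}

\end{document}
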